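\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Tadpole Nahm Sums of Rank Three]{A Short Proof of the Modularity of Tadpole Nahm Sums of Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas and Wang evaluated six Nahm sums for the tadpole Cartan matrix of rank $3$, in terms of infinite products and in terms of theta series of weight $3/2$. We give a short elementary proof of both results. Up to simple factors, the six sums are special values of the two bilateral Rogers--Ramanujan series, and one formula for these series yields both evaluations. The identities are proved without modular forms or computer calculation, and no identity of Rogers--Ramanujan type is assumed.
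\end{abstract}

\maketitle

\section{Introduction and Main Results}

Many $q$-hypergeometric series are known to be modular because they can be written as products. The model is the pair of Rogers--Ramanujan identities
\begin{align}\label{RR}
\sum_{n\geq 0}\frac{q^{n^2+\eps n}}{(q;q)_n}=\frac{1}{(q^{1+\eps},q^{4-\eps};q^5)_\infty},\qquad \eps\in\{0,1\}.
\end{align}
Here $q^c=e^{2\pi \ii c\tau}$ with $\tau$ in the upper half plane, and for $0\leq n\leq\infty$,
\[
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n.
\]
We drop the base when it is $q$, and we abbreviate
\[
J_m:=(q^m;q^m)_\infty,\qquad J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty,\qquad \theta(x):=(x,q/x)_\infty.
\]
Four relatives of \eqref{RR}, found by Rogers \cite{Rogers1894,Rogers1917}, then read
\begin{equation}\label{Rogers}
\begin{aligned}
\sum_{n\geq0}\frac{q^{n^2+n}}{(q)_{2n}}&=\frac{J_{1,10}J_{8,20}}{J_1J_{20}},&\qquad
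\sum_{n\geq0}\frac{q^{(n+1)^2}}{(q)_{2n+1}}&=q\frac{J_{4,10}J_{2,20}}{J_1J_{20}},\\
\sum_{n\geq0}\frac{q^{n^2+n}}{(q)_{2n+1}}&=\frac{J_{3,10}J_{4,20}}{J_1J_{20}},&
\sum_{n\geq0}\frac{q^{n^2}}{(q)_{2n}}&=\frac{J_2J_{20}}{J_1J_{4,20}}.
\end{aligned}
\end{equation}

Nahm's problem asks which multiple series of the same shape as \eqref{RR} are modular; see \cite{Zagier}. One family of candidates comes from the tadpole Cartan matrix $T_r$, whose quadratic form is $n_1^2+(n_1-n_2)^2+\cdots+(n_{r-1}-n_r)^2$. It arose in the work of Calinescu, Milas and Penn on principal subspaces.

\begin{conj}[\cite{CMP}]\label{conj}
Some rational power of $q$ times
\[
\sum_{n\in\Z_{\geq0}^r}\frac{q^{\frac12n^{\mathrm T}T_rn}}{(q)_{n_1}\cdots(q)_{n_r}}
\]
is a modular function.
\end{conj}

Milas and Wang \cite{MW} settled the case $r=3$ by two explicit theorems. Put
\[
\chi_0(x_1,x_2,x_3):=\sum_{i,j,k\geq0}\frac{q^{i^2+j^2+\frac12k^2-ij-jk}x_1^ix_2^jx_3^k}{(q)_i(q)_j(q)_k}.
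\]
This series converges absolutely, since $T_3$ is positive definite. Following \cite{MW}, let
\begin{align*}
F_1(q)&:=\chi_0(1,1,1),&F_2(q)&:=\chi_0(1,1,q^{1/2}),&F_3(q)&:=\chi_0(q,q^{-1},q^{1/2}),\\
F_4(q)&:=\chi_0(q^{-1},q,1),&F_5(q)&:=\chi_0(1,1,-1),&F_6(q)&:=\chi_0(q^{-1},q,-1).
\end{align*}

\begin{theorem}[{\cite[Theorem 1.2]{MW}}]\label{thm-prod}
The following identities hold:
\begin{align}
F_1(q^2)&=\frac{J_4^5J_{40}}{J_1J_2^2J_8^2J_{8,40}}+2q\frac{J_8^2J_{6,20}J_{8,40}}{J_1J_4^2J_{40}},\label{id-1}\\
F_2(q)&=\frac{J_2^6J_{1,10}J_{8,20}}{J_1^5J_4^2J_{20}}+2q\frac{J_4^2J_{4,10}J_{2,20}}{J_1^3J_{20}},\label{id-2}\\
F_3(q)&=2\frac{J_2J_4^2J_{20}}{J_1^3J_{4,20}}+\frac{J_2^6J_{3,10}J_{4,20}}{J_1^5J_4^2J_{20}},\label{id-3}\\
F_4(q^2)&=2\frac{J_8^2J_{2,20}J_{16,40}}{J_1J_4^2J_{40}}+q\frac{J_4^4J_{8,20}J_{4,40}}{J_1J_2^2J_8^2J_{40}},\label{id-4}\\
\chi_0(q^{-1},q,q^{-1/2})&=4\frac{J_2J_4^2J_{20}}{J_1^3J_{4,20}}+2\frac{J_2^6J_{3,10}J_{4,20}}{J_1^5J_4^2J_{20}},\label{id-5}\\
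\chi_0(q^{-2},q^2,q^{-1/2})&=2q^{-1}\frac{J_2^6J_{1,10}J_{8,20}}{J_1^5J_4^2J_{20}}+4\frac{J_4^2J_{4,10}J_{2,20}}{J_1^3J_{20}}.\label{id-6}
\end{align}
\end{theorem}

The second theorem involves $\eta(\tau):=q^{1/24}(q)_\infty$, the Weber functions
\[
\mathfrak f(\tau):=q^{-1/48}(-q^{1/2})_\infty,\quad \mathfrak f_1(\tau):=q^{-1/48}(q^{1/2})_\infty,\quad \mathfrak f_2(\tau):=q^{1/24}(-q)_\infty,
\]
and the theta series
\[
D_{j,\delta}(\tau):=\sum_{n\in\Z}(-1)^{\delta n}(5n+j)q^{(5n+j)^2/10},\qquad j\in\tfrac12\Z,\quad\delta\in\Z.
\]
In \cite{MW}, $D_{j,0}$ and $D_{j,1}$ are called $(\partial\Theta)_{j,5/2}$ and $(\partial G)_{j,5/2}$. Set $\tilde F_i(\tau):=q^{\lambda_i}F_i(q)$, where
\[
(\lambda_1,\dots,\lambda_6)=\left(-\tfrac7{80},\tfrac1{40},\tfrac9{40},\tfrac{17}{80},-\tfrac7{80},\tfrac{17}{80}\right).
\]

\begin{theorem}[{\cite[Theorem 1.3]{MW}}]\label{thm-theta}
The normalized sums are given by
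\begin{align*}
\tilde F_1&=\frac{\mathfrak f^3}{\eta^3}D_{1,0},&
\tilde F_2&=2\frac{\mathfrak f_2^3}{\eta^3}D_{\frac12,0},&
\tilde F_3&=2\frac{\mathfrak f_2^3}{\eta^3}D_{\frac32,0},\\
\tilde F_4&=\frac{\mathfrak f^3}{\eta^3}D_{2,0},&
\tilde F_5&=\frac{\mathfrak f_1^3}{\eta^3}D_{1,1},&
\tilde F_6&=\frac{\mathfrak f_1^3}{\eta^3}D_{2,1}.
\end{align*}
Each of them is a modular function on a congruence subgroup, and together they form a vector-valued modular function on $\mathrm{SL}(2,\Z)$.
\end{theorem}

In \cite{MW}, Theorem \ref{thm-prod} is reduced to \eqref{Rogers} by six constant term computations. Theorem \ref{thm-theta} is then deduced from it in two ways. One uses the $S$-matrix of the $(3,5)$ minimal model and a Wronskian argument. The other compares $2401$ coefficients of two forms on $\Gamma_1(200)$ by computer. Shi and Wang \cite{SW} merged the constant term computations into a rank reduction formula. With it they treated the ranks $4$ and $5$ and reproved Theorem \ref{thm-prod}, again from \eqref{Rogers}. Chern, Tran and Wakhare \cite{CTW} have recently proved Conjecture \ref{conj} in every rank. Their theorem contains the formulas for $\tilde F_1$ and $\tilde F_2$, and it rests on the identities of Bartlett and Warnaar \cite{BW} for Hall--Littlewood polynomials and affine characters.

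Our proof keeps one variable free until the last step. For $\eps\in\{0,1\}$ and $y\neq0$, consider the bilateral Rogers--Ramanujan series
\begin{align}\label{R-defn}
R_\eps(y):=\sum_{m\in\Z}q^{m^2+\eps m}y^{2m+\eps}(-yq^{m+1})_\infty.
\end{align}

\begin{theorem}\label{thm-key}
The function $R_\eps$ is holomorphic for $y\neq0$, and
\begin{align}\label{key-a}
\chi_0(y^2q^\eps,y^{-2}q^{-\eps},yq^{1/2})=y^{-\eps}\frac{(-yq)_\infty}{(q)_\infty}R_\eps(y).
\end{align}
If $y^2\notin q^{\Z}$, then
\begin{align}
R_\eps(y)&=\frac{\theta(-y)}{\theta(y^2)}\sum_{n\in\Z}q^{n(5n+1+2\eps)/2}\left(y^{-5n-\eps}-y^{5n+1+\eps}\right),\label{key-b}\\
q^{\eps/2}R_\eps(q^{-1/2}y)&=\frac{\theta(-q^{1/2}y)}{\theta(y^2)}\sum_{n\in\Z}q^{n(5n+4-2\eps)/2}\left(y^{-5n+\eps}-y^{5n+4-\eps}\right).\label{key-c}
\end{align}
\end{theorem}

Formula \eqref{key-c} is just \eqref{key-b} after a change of variable. Setting $y=\ii$ in these two formulas produces the products in Theorem \ref{thm-prod}. Letting $y\to1$ produces the identities of Theorem \ref{thm-theta}, which therefore no longer depend on Theorem \ref{thm-prod}.

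The simplification comes from the link \eqref{key-a}, which we have not seen in the literature. Formula \eqref{key-b} is due to Schlosser \cite[Theorem 2.1]{Schlosser}, who obtained it from Bailey's transformation of a ${}_2\psi_2$ series into a very-well-poised ${}_6\psi_8$ series. We prove it directly. As a result, all the identities above are derived from the $q$-binomial theorem, Euler's identity and the triple product identity.

Section \ref{sec-key} contains the proof of Theorem \ref{thm-key}. Sections \ref{sec-prod} and \ref{sec-theta}, which can be read in either order, deduce Theorems \ref{thm-prod} and \ref{thm-theta}. Section \ref{sec-remarks} explains why the weight $3/2$ appears.

\section{Proof of Theorem \ref{thm-key}}\label{sec-key}

\subsection{Classical summations}
The three identities that we take as known \cite[(II.3), (II.2), (II.28)]{GR} are
\begin{align}
\sum_{n\geq0}\frac{(u)_n}{(q)_n}z^n&=\frac{(uz)_\infty}{(z)_\infty}\qquad(|z|<1),\label{binomial}\\
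\sum_{n\geq0}\frac{q^{\binom n2}z^n}{(q)_n}&=(-z)_\infty,\label{Euler}\\
\sum_{n\in\Z}q^{\binom n2}(-z)^n&=(q,z,q/z)_\infty\qquad(z\neq 0).\label{Jacobi}
\end{align}
For $x\neq0$, the definitions give
\begin{align}
(xq^{-n})_\infty&=(-x)^nq^{-n(n+1)/2}(q/x)_n(x)_\infty&&(n\geq0),\label{shift}\\
\theta(xq^n)&=(-x)^{-n}q^{-\binom n2}\theta(x)&&(n\in\Z).\label{theta-shift}
\end{align}
We also use Cauchy's ${}_1\phi_1$ sum \cite[(II.5)]{GR} and an identity of Sylvester \cite{Sylvester}. Their standard proofs are short enough to include.

\begin{lemma}
For all $u,v\in\mathbb C$ and $a\notin q^{\Z}$,
\begin{gather}
\sum_{s\geq0}\frac{(u)_s}{(q)_s}(-v)^sq^{\binom s2}(uvq^s)_\infty=(v)_\infty,\label{Cauchy}\\
S(a):=\sum_{s\geq0}\frac{(-a)^sq^{s(3s-1)/2}(1-aq^{2s})}{(q)_s(aq^s)_\infty}=1.\label{Sylvester}
\end{gather}
\end{lemma}

\begin{proof}
Expand $(uvq^s)_\infty$ by \eqref{Euler}. The left side of \eqref{Cauchy} becomes
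\[
\sum_{n\geq0}(-v)^nq^{\binom n2}\sum_{s+l=n}\frac{(u)_su^l}{(q)_s(q)_l}.
\]
By \eqref{binomial}, the inner sum is the coefficient of $z^n$ in $\frac{(uz)_\infty}{(z)_\infty}\cdot\frac1{(uz)_\infty}$, namely $1/(q)_n$. Now \eqref{Euler} gives \eqref{Cauchy}.

For \eqref{Sylvester}, write $1-aq^{2s}=q^s(1-aq^s)+(1-q^s)$ and replace $s$ by $s+1$ in the second part. This gives
\[
S(a)=\sum_{s\geq0}\frac{(-a)^sq^{s(3s+1)/2}(1-aq^{2s+1})}{(q)_s(aq^{s+1})_\infty}=S(aq).
\]
Since $S$ is continuous at $0$, iteration yields $S(a)=S(0)=1$.
\end{proof}

\subsection{From the triple sum to a single sum}
For $a,b\neq0$, let
\[
L(a,b):=\sum_{m\in\Z}q^{m^2}a^m(-bq^m)_\infty,\qquad\text{so that}\qquad R_\eps(y)=y^\eps L(y^2q^\eps,yq).
\]
By \eqref{shift}, the $m$th term is $O(C^{|m|}|q|^{m^2/2})$ for some $C$, locally uniformly in $a$ and $b$. Hence $L$ and $R_\eps$ are holomorphic.

\begin{proof}[Proof of \eqref{key-a}]
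We sum over $k$ by \eqref{Euler}, as in \cite{MW}, and then collect the terms with $i-j=m$:
\begin{align*}
\chi_0(a,a^{-1},bq^{-1/2})&=\sum_{i,j\geq0}\frac{q^{(i-j)^2+ij}a^{i-j}}{(q)_i(q)_j}(-bq^{-j})_\infty\\
&=\frac{(-b)_\infty}{(q)_\infty}\sum_{m\in\Z}q^{m^2}a^m\sum_{j\geq0}\frac{(-q/b)_j}{(q)_j}(bq^m)^jq^{\binom j2}(q^{m+j+1})_\infty\\
&=\frac{(-b)_\infty}{(q)_\infty}L(a,b).
\end{align*}
The second line uses \eqref{shift} and $1/(q)_i=(q^{i+1})_\infty/(q)_\infty$. The right side of the latter vanishes for $i<0$, so $j$ may run over all nonnegative integers. The third line is \eqref{Cauchy} with $u=-q/b$ and $v=-bq^m$. Now take $a=y^2q^\eps$ and $b=yq$.
\end{proof}

\subsection{Evaluation of the single sum}
The next transformation is equivalent to \cite[(3.4)]{Schlosser}. We prove it by inserting a unilateral sum and changing the order of summation. This is a familiar device, and it is applied to other bilateral series in \cite{Schlosser2003}.

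\begin{lemma}
If $a,b\neq0$ and $a\notin q^{\Z}$, then
\begin{align}\label{L-trans}
\theta(a)L(a,b)=\sum_{n\in\Z}(1-aq^{2n})a^{3n}q^{3n^2-n}(-bq^n,-bq^{-n}/a)_\infty.
\end{align}
\end{lemma}

\begin{proof}
Multiply the $m$th term of $L(a,b)$ by $S(aq^{2m})=1$ and put $n=m+s$:
\begin{align}\label{double}
L(a,b)=\sum_{n\in\Z}(1-aq^{2n})a^nq^{n^2}\sum_{s\geq0}\frac{(-1)^sq^{\binom s2}}{(q)_s}\cdot\frac{(-bq^{n-s})_\infty}{(aq^{2n-s})_\infty}.
\end{align}
With $u=-q^{1-n}/b$ and $v=-bq^{-n}/a$, formula \eqref{shift} gives
\[
\frac{(-bq^{n-s})_\infty}{(aq^{2n-s})_\infty}=\frac{(-bq^n)_\infty}{\theta(aq^{2n})}(u)_sv^s(uvq^s)_\infty.
\]
By \eqref{Cauchy}, the inner sum in \eqref{double} is therefore $(-bq^n,-bq^{-n}/a)_\infty/\theta(aq^{2n})$. Since $\theta(aq^{2n})=a^{-2n}q^{n-2n^2}\theta(a)$, we obtain \eqref{L-trans}.

It remains to justify the rearrangement. Put $\mu=\max(s-n,0)$ and $\kappa=\max(s-2n,0)$. By \eqref{shift}, the general term of \eqref{double} is
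\[
O\left(C^{|n|+s}|q|^{n^2+(s^2+\kappa^2-\mu^2)/2}\right)
\]
for some $C=C(a,b,q)$. From $2\mu\leq s+\kappa$ we get $\mu^2\leq(s^2+\kappa^2)/2$. The exponent of $|q|$ is thus at least $n^2+s^2/4$, and the double series converges absolutely.
\end{proof}

\begin{proof}[Proof of \eqref{key-b} and \eqref{key-c}]
As in \cite{Schlosser}, we specialize \eqref{L-trans} to $a=y^2q^\eps$, $b=yq$. The infinite product in the summand becomes $\theta(-yq^n)/(1+yq^n)$ if $\eps=0$, and $\theta(-yq^{n+1})$ if $\eps=1$. Applying \eqref{theta-shift} to these, and using $\theta(y^2q)=-y^{-2}\theta(y^2)$, we find
\begin{align*}
\theta(y^2)R_0(y)&=\theta(-y)\sum_{n\in\Z}(1-yq^n)y^{5n}q^{n(5n-1)/2},\\
\theta(y^2)R_1(y)&=\theta(-y)\sum_{n\in\Z}(y^2q^{2n+1}-1)y^{5n+2}q^{n(5n+3)/2}.
\end{align*}
Each series is a difference of two sums. Replacing $n$ by $-n-\eps$ in the first of the two gives \eqref{key-b}.

Next replace $y$ by $q^{-1/2}y$ in \eqref{key-b}. By \eqref{theta-shift}, the factor in front becomes
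\[
-q^{1/2}y^{-1}\frac{\theta(-q^{1/2}y)}{\theta(y^2)}.
\]
Replacing $n$ by $-n-1$ in the first of the two sums, and by $-n$ in the second, gives \eqref{key-c}.
\end{proof}

\section{Proof of Theorem \ref{thm-prod}}\label{sec-prod}

We separate $R_\eps$ into its even and odd parts. For these series the idea goes back to Andrews \cite[Theorem 3]{Andrews}; see \cite[Remark 2.2]{Schlosser}. Shifting $m$ by $1$ in \eqref{R-defn} shows that
\begin{align}\label{R-period}
R_\eps(y)=qy^2R_\eps(qy).
\end{align}
So the Laurent coefficients of $R_\eps$ satisfy $c_{k+2}=q^{k+1}c_k$. Write $A_\eps=c_0$ and $B_\eps=c_1$, and let
\[
U(y):=\sum_{m\in\Z}q^{m^2}y^{2m},\qquad V(y):=\sum_{m\in\Z}q^{m^2+m}y^{2m+1}.
\]
Then
\begin{equation}\label{R-split}
\begin{aligned}
R_\eps(y)&=A_\eps U(y)+B_\eps V(y),\\
R_\eps(q^{-1/2}y)&=y\big(A_\eps V(y)+q^{-1/2}B_\eps U(y)\big).
\end{aligned}
\end{equation}
The triple product identity \eqref{Jacobi} gives
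\begin{align}\label{UV}
U(1)=\frac{J_2^5}{J_1^2J_4^2},\qquad V(1)=2\frac{J_4^2}{J_2},\qquad U(\ii)=\frac{J_1^2}{J_2},\qquad V(\ii)=0.
\end{align}

\begin{lemma}\label{lem-AB}
The four coefficients are
\[
A_0=\frac{J_{1,10}J_{8,20}}{J_1J_{20}},\quad B_0=q\frac{J_{4,10}J_{2,20}}{J_1J_{20}},\quad A_1=\frac{J_{3,10}J_{4,20}}{J_1J_{20}},\quad B_1=\frac{J_2J_{20}}{J_1J_{4,20}}.
\]
\end{lemma}

\begin{proof}
We compare \eqref{R-split} with \eqref{key-b} and \eqref{key-c} at $y=\ii$, where $V$ vanishes. Note that
\[
\theta(-1)U(\ii)=2J_2,\qquad\theta(-\ii)=(1+\ii)(-q^2;q^2)_\infty,\qquad\theta(-\ii q^{1/2})=(-q;q^2)_\infty.
\]
In \eqref{key-b}, use $(1+\ii)(\ii^{-n-\eps}-\ii^{n+1+\eps})=2(-1)^{\binom n2+\eps n}$. With $p=-q$, we get
\[
A_\eps=\frac{(-q^2;q^2)_\infty}{J_2}\sum_{n\in\Z}(-1)^np^{n(5n+1+2\eps)/2}=\frac{J_2}{J_1(p^{1+\eps},p^{4-\eps};p^5)_\infty},
\]
by \eqref{Jacobi} and $(p;p)_\infty=(-q;q^2)_\infty J_2$. Put $r=1+2\eps$ and pass to the base $q^{10}$. Using $1/(1+x)=(1-x)/(1-x^2)$, we obtain
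\[
J_1A_\eps=\frac{J_{2r,10}}{(-q^r,-q^{10-r};q^{10})_\infty}=J_{r,10}\frac{(q^{2r},q^{10-2r};q^{10})_\infty}{(q^{2r},q^{20-2r};q^{20})_\infty}=\frac{J_{r,10}J_{10-2r,20}}{J_{20}}.
\]
In \eqref{key-c}, the factor $\ii^{\eps-n}-\ii^{n-\eps}$ vanishes unless $n=2k+\eps-1$ with $k\in\Z$, and then it equals $2\ii(-1)^k$. Hence, by \eqref{Jacobi},
\[
B_\eps=q^{1-\eps}\frac{(-q;q^2)_\infty}{J_2}\sum_{k\in\Z}(-1)^kq^{10k^2+(8\eps-6)k}=\frac{q^{1-\eps}J_2}{J_1(q^{8-4\eps},q^{12+4\eps};q^{20})_\infty}.
\]
This is the stated value of $B_1$. For $B_0$, use $J_2=J_{4,10}(q^2,q^8,q^{12},q^{18};q^{20})_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prod}]
Take $(\eps,y)=(1,q^{-1/2})$, $(0,1)$, $(1,1)$ and $(0,q^{-1/2})$ in \eqref{key-a}. By \eqref{R-split},
\begin{align*}
F_1(q)&=\frac{(-q^{1/2})_\infty}{J_1}\big(B_1U(1)+q^{1/2}A_1V(1)\big),&
F_2(q)&=\frac{J_2}{J_1^2}\big(A_0U(1)+B_0V(1)\big),\\
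F_4(q)&=\frac{(-q^{1/2})_\infty}{J_1}\big(A_0V(1)+q^{-1/2}B_0U(1)\big),&
F_3(q)&=\frac{J_2}{J_1^2}\big(B_1V(1)+A_1U(1)\big).
\end{align*}
When $q$ is replaced by $q^2$, the factor $(-q^{1/2})_\infty/J_1$ becomes $J_2/(J_1J_4)$. Inserting \eqref{UV} and Lemma \ref{lem-AB} now gives \eqref{id-1}--\eqref{id-4}, term by term.

Finally, \eqref{R-period} gives $R_\eps(q^{-1})=q^{-1}R_\eps(1)$, and $(-1)_\infty=2(-q)_\infty$. So \eqref{key-a} at $y=q^{-1}$ reads
\[
\chi_0(q^{-1},q,q^{-1/2})=2F_3(q),\qquad\chi_0(q^{-2},q^2,q^{-1/2})=2q^{-1}F_2(q).
\]
These are \eqref{id-5} and \eqref{id-6}.
\end{proof}

\begin{rem}
Expanding \eqref{R-defn} by \eqref{Euler} and reading off the coefficients of $y^0$ and $y^1$ shows that $A_0,B_0,A_1,B_1$ are the four sums in \eqref{Rogers}. Thus Lemma \ref{lem-AB} reproves Rogers' identities. If one quotes them instead, as \cite{MW} and \cite{SW} do, then Theorem \ref{thm-prod} needs only the three-line computation \eqref{key-a} and the shift \eqref{R-period}.
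\end{rem}

\section{Proof of Theorem \ref{thm-theta}}\label{sec-theta}

\subsection{The six identities}
Since $\theta(y^2)=(1-y^2)(qy^2,q/y^2)_\infty$, we have
\[
\lim_{y\to1}\frac{y^k-y^l}{\theta(y^2)}=\frac{l-k}{2(q)_\infty^2}.
\]
Let $y\to1$ in \eqref{key-b} and \eqref{key-c}. The limit may be taken term by term, because it amounts to differentiating a convergent Laurent series at $y=1$. We have $\theta(-1)=2(-q)_\infty^2$ and $\theta(-q^{1/2})=(-q^{1/2})_\infty^2$, so \eqref{key-a} gives
\begin{align*}
\chi_0(q^\eps,q^{-\eps},q^{1/2})&=2\frac{(-q)_\infty^3}{(q)_\infty^3}\sum_{n\in\Z}(5n+j)q^{n(5n+2j)/2},&&j=\eps+\tfrac12,\\
\chi_0(q^{\eps-1},q^{1-\eps},1)&=\frac{(-q^{1/2})_\infty^3}{(q)_\infty^3}\sum_{n\in\Z}(5n+j)q^{n(5n+2j)/2},&&j=2-\eps.
\end{align*}
In both lines the series is $q^{-j^2/10}D_{j,0}$. Multiplied by $q^{j^2/10}$, the first line gives the formulas for $\tilde F_2$ and $\tilde F_3$. Multiplied by $q^{j^2/10-3/16}$, the second gives those for $\tilde F_4$ and $\tilde F_1$. Replacing $q^{1/2}$ by $-q^{1/2}$ in the second line turns $F_4,F_1$ into $F_6,F_5$ and multiplies the $n$th term of the series by $(-1)^n$. This gives the remaining two formulas.

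\subsection{Modularity}
What is left is a standard computation with theta series. In terms of $\eta$,
\begin{align}\label{Weber}
\mathfrak f(\tau)=\frac{\eta(\tau)^2}{\eta(\tau/2)\eta(2\tau)},\qquad\mathfrak f_1(\tau)=\frac{\eta(\tau/2)}{\eta(\tau)},\qquad\mathfrak f_2(\tau)=\frac{\eta(2\tau)}{\eta(\tau)}.
\end{align}
Let $\phi$ be a periodic function on $\Z$ and $M$ a positive integer. Then $\sum_{n\in\Z}\phi(n)nq^{n^2/M}$ is a modular form of weight $3/2$ on some $\Gamma(4N)$, with the multiplier of $(\sum_{n\in\Z}q^{n^2})^3$; see \cite[\S2]{Shimura}. The series $D_{j,\delta}$ have this shape. So do $\eta(\tau/2)^3$, $\eta(\tau)^3$ and $\eta(2\tau)^3$, by Jacobi's formula $\eta(\tau)^3=\sum_{n\in\Z}(4n+1)q^{(4n+1)^2/8}$. By \eqref{Weber}, each $\tilde F_i$ is a product of two such forms divided by a product of two others. It is therefore a modular function on a congruence subgroup.

We now show that the generators $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ of the modular group act on $(\tilde F_1,\dots,\tilde F_6)$ by constant matrices. The definitions give
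\[
\tilde F_i(\tau+1)=e^{2\pi\ii\lambda_i}\tilde F_{\sigma(i)}(\tau),\qquad\sigma=(1\,5)(4\,6).
\]
Next let $(j,\delta)$ be one of the six pairs in the theorem. The Fourier transform of $g(x)=xe^{-\pi\ii x^2/(5\tau)}$ satisfies
\[
\int_{-\infty}^\infty g(x)e^{-2\pi\ii x\nu/5}\,dx=-\ii\sqrt5\,(-\ii\tau)^{3/2}\nu q^{\nu^2/10}.
\]
Apply Poisson summation to $\sum_n(-1)^{\delta n}g(5n+j)$ and average the terms $\nu$ and $-\nu$:
\begin{align*}
D_{j,\delta}(-1/\tau)&=\frac{(-\ii\tau)^{3/2}}{\sqrt5}\sum_{\nu\in\Z+\delta/2}\sin\Big(\frac{2\pi j\nu}5\Big)\nu q^{\nu^2/10}\\
&=\frac{2(-\ii\tau)^{3/2}}{\sqrt5}\sum_{l\in\{1-\delta/2,\,2-\delta/2\}}\sin\Big(\frac{2\pi jl}5\Big)D_{l,2j}(\tau).
\end{align*}
For the second line, note that the summand is even in $\nu$ and vanishes on $5\Z+5\delta/2$. Every other $\nu$ is uniquely of the form $\pm(5n+l)$.

From $\eta(-1/\tau)=\sqrt{-\ii\tau}\,\eta(\tau)$ and \eqref{Weber}, the map $\tau\mapsto-1/\tau$ sends $\mathfrak f,\mathfrak f_1,\mathfrak f_2$ to $\mathfrak f,\sqrt2\,\mathfrak f_2,\mathfrak f_1/\sqrt2$. With $\alpha=\frac2{\sqrt5}\sin\frac\pi5$ and $\beta=\frac2{\sqrt5}\sin\frac{2\pi}5$, it therefore acts by
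\begin{align*}
\tilde F_1&\mapsto\beta\tilde F_1+\alpha\tilde F_4,&
\tilde F_2&\mapsto\tfrac1{\sqrt2}(\alpha\tilde F_5+\beta\tilde F_6),&
\tilde F_5&\mapsto\sqrt2(\alpha\tilde F_2+\beta\tilde F_3),\\
\tilde F_4&\mapsto\alpha\tilde F_1-\beta\tilde F_4,&
\tilde F_3&\mapsto\tfrac1{\sqrt2}(\beta\tilde F_5-\alpha\tilde F_6),&
\tilde F_6&\mapsto\sqrt2(\beta\tilde F_2-\alpha\tilde F_3).
\end{align*}
This completes the proof of Theorem \ref{thm-theta}.\qed

\section{Concluding remarks}\label{sec-remarks}

Up to integer powers of $q$, the denominator $\theta(y^2)$ in \eqref{key-b} vanishes at the four points $y=\pm1,\pm q^{-1/2}$. At $y=-1$ its zero is cancelled by $\theta(-y)$, and the limit is \eqref{RR}, as observed in \cite{Schlosser}. At the other three points the series itself must vanish, so the limit differentiates it. This is the source of the weight $3/2$ in Theorem \ref{thm-theta}. The points $1$, $q^{-1/2}$ and $-q^{-1/2}$ give the pairs $(F_2,F_3)$, $(F_4,F_1)$ and $(F_6,F_5)$, which accounts for all six components.

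Milas \cite[\S11.2]{Milas} has interpreted $\tilde F_1$ as a free fermion character times a Ramond character of $L_1(\mathfrak{osp}(1|2))$, and he conjectures an analogue in every odd rank. Our argument covers rank three only. It would be interesting to know whether a multilateral version of \eqref{key-a} gives an equally elementary proof of the theorem in \cite{CTW}.

\end{document}
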